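\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Removing the noncommutativity from the integrable\\[4pt]
noncommutative sine--Gordon model}\\[.3in]
{\bf ABSTRACT}
\end{center}
\noindent
We show that the two-field integrable noncommutative sine--Gordon model is the
ordinary sine--Gordon model plus a free massless scalar, written in different
variables. The change of variables is generated by an explicit flow in the
noncommutativity parameter $\theta$. It holds off shell, is local at every order
in $\theta$, and converges at finite $\theta$ for small analytic fields. The
off-shell equivalence extends to noncommutative affine Toda theories. As a
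consequence, the tree amplitudes of the sine--Gordon model are independent of
$\theta$ and particle production is absent at every multiplicity. For the
earlier single-field action the same method leaves a double sine--Gordon
potential at first order in $\theta$. This explains the particle production
found in that model and gives its leading $2\to3$ amplitude in closed form.

\section{Introduction}

Two-dimensional integrable models provide a sharp test of what noncommutative
(NC) geometry does to a field theory. Time is necessarily one of the
noncommuting coordinates, and this generically makes scattering acausal
\cite{SST}. One would like to know whether integrability can protect a theory
from this effect, and by what mechanism.

The standard example is the sine--Gordon model. Inserting $\ast$-products in its
action leads to particle production at tree level \cite{CM}. Grisaru and Penati
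\cite{GP} deformed the zero curvature conditions instead. They obtained two
equations for one field $g=e_\ast^{i\phi/2}$, which in Minkowski light-cone
coordinates read
\begin{equation}
\pa_v(g^{-1}\ast\pa_u g)+\alpha^2(g^2-g^{-2})=0,\qquad
\pa_v(g\ast\pa_u g^{-1})-\alpha^2(g^2-g^{-2})=0,
\label{GP}
\end{equation}
and which have infinitely many conserved currents. Grisaru, Mazzanti, Penati and
Tamassia \cite{GMPT} then proposed an action of WZNW type with a cosine
potential. They found an acausal $2\to2$ amplitude and, by evaluating the
diagrams at assigned momenta, nonzero $2\to3$ and $2\to4$ amplitudes. They asked
why the conserved currents fail to prevent this, and what makes a NC S-matrix
factorize.

A better behaved model was found by Lechtenfeld, Mazzanti, Penati, Popov and
Tamassia \cite{LMPPT}. It has two NC $U(1)$ fields and the action
\begin{equation}
S_\theta[g_+,g_-]=W[g_+]+W[g_-]
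+\alpha^2\int d^2x\,\bigl(g_+^{-1}\ast g_-+g_-^{-1}\ast g_+-2\bigr),
\label{model}
\end{equation}
where $W$ is the NC WZNW action. Setting
$g_\pm=e_\ast^{i\rho/2}\ast e_\ast^{\pm i\phi/2}$, one finds at $\theta=0$
\begin{equation}
S_0=\int d^2x\,\Bigl[\tfrac14\pa_u\rho\,\pa_v\rho+\tfrac14\pa_u\phi\,\pa_v\phi
+2\alpha^2(\cos\phi-1)\Bigr],
\label{ordinary}
\end{equation}
a free field $\rho$ and a sine--Gordon field $\phi$ of mass $m=2\alpha$. For
$\theta\neq0$ the two fields interact through infinitely many vertices.
Nevertheless the $2\to2$ tree amplitudes do not depend on $\theta$, and
production amplitudes were reported to cancel \cite{LMPPT,L1,L2}. We know of no
derivation valid for all multiplicities. Lechtenfeld asked whether the
noncommutativity of this model might be undone by a field redefinition
(Section 7.8 of \cite{L2}). Later work studied its one-loop two-point functions
\cite{KL} and its breather \cite{FL}, but to our knowledge the question has
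remained open.

In this paper we answer it. Let $F_\theta$ be the map which sends the initial
value of the flow
\begin{equation}
-4i\,\frac{\pa g_\pm}{\pa\theta}
=\pa_vg_\pm\ast g_\pm^{-1}\ast\pa_ug_\pm
+\alpha^2\,(g_+-g_-)\ast g_\mp^{-1}\ast(g_+-g_-)
\label{mainflow}
\end{equation}
at $\theta=0$ to its value at $\theta$. We prove that, without any use of the
field equations,
\begin{equation}
S_\theta\circ F_\theta=S_0 .
\label{main}
\end{equation}
The identity holds to all orders in $\theta$, and exactly in $\theta$ at each
order in the fields. We use it to determine the tree amplitudes of
(\ref{model}) at every multiplicity. We also locate the obstruction to such an
identity for the action of \cite{GMPT}.

Flows in $\theta$ go back to Seiberg and Witten \cite{SW}. The closest earlier
result is due to Moreno and Schaposnik \cite{MS}, who showed that the first term
of (\ref{mainflow}) maps the ordinary WZNW action to the NC one; see also
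\cite{LP}. This is the massless case $\alpha=0$ of (\ref{main}). Dimakis and
M\"uller-Hoissen \cite{DMH} found flows which map solutions to solutions for the
NC KdV equation, the principal chiral model and several soliton hierarchies. The
flow of \cite{MS} does not preserve the action once a potential is added. The
new point is that for potentials of Toda type its failure is proportional to the
field equation, and can therefore be cancelled by a local term.

\section{The action}

We use $\pa_u=\pa_t+\pa_y$ and $\pa_v=\pa_t-\pa_y$, often written as subscripts,
and set $\tau=i\theta/4$. The Moyal product with $[t,y]_\ast=i\theta$ is
\begin{equation}
f\ast h=f\exp\Bigl[\tau\bigl(\overleftarrow{\pa}_v\overrightarrow{\pa}_u
-\overleftarrow{\pa}_u\overrightarrow{\pa}_v\bigr)\Bigr]h .
\end{equation}
From now on we omit the $\ast$. Products, inverses, commutators and
anticommutators are taken in the Moyal algebra unless $\theta=0$. The functional
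$\int\tr$ is cyclic. Denoting $d/d\tau$ by a dot, we have
\begin{equation}
(fh)^{\displaystyle\cdot}=\dot fh+f\dot h+f_vh_u-f_uh_v .
\label{leibniz}
\end{equation}
The last two terms cancel under $\int\tr$.

It costs nothing to treat a family of models. Let $\mathcal B$ be an algebra of
block diagonal matrices, and let $\Lambda,\Lb$ be commuting constant matrices
with $\Lambda\mathcal B\Lb\subset\mathcal B$ and
$\Lb\mathcal B\Lambda\subset\mathcal B$. For an invertible $\mathcal B$-valued
field $g$ we define
\begin{equation}
A=g^{-1}g_u,\qquad B=g^{-1}g_v,\qquad M=g^{-1}\Lb g,\qquad N=M-\Lb ,
\end{equation}
and
\begin{equation}
S_\theta[g]=W[g]+\int d^2x\,\tr(\Lambda N),\qquad
W[g]=\int_0^1\!ds\int d^2x\,
\tr\bigl[\hat g^{-1}\hat g_s\,\pa_v(\hat g^{-1}\hat g_u)\bigr].
\label{action}
\end{equation}
Here $\hat g(s)$ interpolates between $1$ and $g$. Whenever an action is written,
$\hat g-1$ is assumed to decrease rapidly with its derivatives. The WZNW action
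has the standard variation $\int\tr(\xi A_v)$ under $g\to g+g\xi$, while $M$
changes by $[M,\xi]$. Hence $S_\theta$ changes by $\int\tr(\xi E)$, where
\begin{equation}
E=A_v+[\Lambda,M]=A_v+[\Lambda,N].
\end{equation}
The model (\ref{model}) is the case $g=\mathrm{diag}(g_+,g_-)$,
$\Lambda=\Lb=\alpha\sigma_1$. Diagonal matrices of any size, with $\Lambda$
proportional to a cyclic shift and $\Lb$ to its inverse, give the NC affine Toda
theories of \cite{CC}. Replacing the entries by blocks gives nonabelian versions.

We now compute the derivative of the action along an arbitrary family $g(\tau)$.
We parametrize the family by
\begin{equation}
\dot g=g\,(BA+\eta),
\label{eta}
\end{equation}
so that $\eta=0$ is the flow of \cite{MS}. Let $\delta$ be any of the derivations
$\pa_u$, $\pa_s$, $[\Lb,\,\cdot\,]$, and put $C=g^{-1}\delta g$. Differentiating
$\delta g=gC$ by means of (\ref{leibniz}) gives
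\begin{equation}
\dot C=\delta(BA+\eta)+[C,BA+\eta]-BC_u+AC_v .
\end{equation}
Since $\delta$ commutes with $\pa_u$ and $\pa_v$, we have
$\delta A+[C,A]=C_u$ and $\delta B+[C,B]=C_v$. It follows that
$\delta(BA)+[C,BA]=C_vA+BC_u$, and therefore
\begin{equation}
\dot C=\delta\eta+[C,\eta]+\{A,C_v\}.
\label{key}
\end{equation}
For $\eta=0$ and field variations $\delta$ this formula appears in \cite{MS}.
The choices $\delta=\pa_u$ and $\delta=[\Lb,\,\cdot\,]$ give $C=A$ and $C=N$, so
\begin{equation}
\dot A=\eta_u+[A,\eta]+\{A,A_v\},\qquad
\dot M=\dot N=[M,\eta]+\{A,N_v\}.
\label{AM}
\end{equation}

The terms containing $\eta$ in (\ref{key}) are those of an ordinary variation
$g\to g+g\eta$ at fixed $\tau$. They contribute $\int\tr(\eta E)$ to $\dot S$.
The remaining contribution to $\dot W$, with $\hat C=\hat g^{-1}\hat g_s$, is
\begin{equation}
\int_0^1\!ds\int d^2x\,\tr\Bigl[\{\hat A,\hat C_v\}\hat A_v
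+\hat C\,\pa_v\{\hat A,\hat A_v\}\Bigr]=0 ,
\label{Wdot}
\end{equation}
because the two terms equal $\pm\int\tr\bigl(\hat C_v\{\hat A,\hat A_v\}\bigr)$.
The remaining contribution of the potential is
\begin{equation}
\int\tr\bigl(\Lambda\{A,N_v\}\bigr)=-\int\tr\bigl(\{\Lambda,N\}A_v\bigr)
=-\int\tr\bigl(\{\Lambda,N\}E\bigr).
\end{equation}
The last step uses $\int\tr\bigl(\{\Lambda,N\}[\Lambda,N]\bigr)=0$, which follows
from cyclicity. Altogether,
\begin{equation}
\frac{d}{d\tau}S_\theta[g(\tau)]
=\int d^2x\,\tr\Bigl[\bigl(\eta-\{\Lambda,N\}\bigr)E\Bigr].
\label{Sdot}
\end{equation}

\section{Connection with ordinary sine--Gordon}

Equation (\ref{Sdot}) shows that the action is constant along the flow
\begin{equation}
\dot g=g_v\,g^{-1}g_u+g\,\{\Lambda,N\}.
\label{flow}
\end{equation}
The assumptions on $\Lambda$ and $\Lb$ ensure that the right-hand side lies in
$\mathcal B$, and it vanishes at $g=1$. Expanding in $\tau$ determines $g(\tau)$
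recursively from $g_0=g(0)$. Each coefficient is a polynomial in the entries of
$g_0$, $g_0^{-1}$ and finitely many of their derivatives. The map
$F_\theta:g_0\mapsto g(\tau)$ is the identity at $\theta=0$, so it has an inverse
of the same kind. This proves (\ref{main}), to all orders in $\theta$, for every
model (\ref{action}). For $\Lambda=\Lb=\alpha\sigma_1$ the flow is
\begin{equation}
\dot g=g_v\,g^{-1}g_u
+\alpha^2\bigl(\sigma_1g\sigma_1+g\sigma_1g^{-1}\sigma_1g-2g\bigr),
\label{sgflow}
\end{equation}
whose diagonal entries are (\ref{mainflow}).

Kinks and periodic waves do not satisfy the decay conditions used above, so we
also verify the equivalence directly on the field equations. Write
$\eta=\{\Lambda,M\}-K$ with $K=2\Lambda\Lb$. Using $M_u=[M,A]$ we find
$\eta_u+[A,\eta]=\{[A,\Lambda],M\}+[K,A]$. Inserting this and
$A_v=E-[\Lambda,M]$ in (\ref{AM}) gives
\begin{align}
\dot A&=\{A,E\}-[\Lambda,\{A,M\}]+[K,A],\nonumber\\
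\dot M&=\{A,M_v\}-\{[\Lambda,M],M\}+[K,M].
\end{align}
In $\dot E=\pa_v\dot A+[\Lambda,\dot M]$ the terms with $M_v$ cancel. Since
$[K,\Lambda]=0$, what remains is
\begin{equation}
\dot E=\pa_v\{A,E\}-[\Lambda,\{M,E\}]+[K,E].
\label{Edot}
\end{equation}
This equation is linear and homogeneous in $E$. Thus $E(\tau)$ is obtained from
$E(0)$ by an invertible linear operator $1+O(\tau)$. It follows that $F_\theta$
is a bijection between ordinary and NC solutions, understood as power series in
$\theta$, with no condition at infinity.

From here on we restrict to sine--Gordon. We first check that the map preserves
reality. For $h=g^{-1}$, differentiating $hg=1$ gives $\dot h=-(AB+\eta)h$, that
is,
\begin{equation}
\dot h=-h_u\,h^{-1}h_v
-\alpha^2\bigl(\sigma_1h\sigma_1+h\sigma_1h^{-1}\sigma_1h-2h\bigr).
\end{equation}
Because $\tau$ is imaginary, the adjoint of (\ref{sgflow}) is the same equation
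for $g^\dagger$. By uniqueness, $g^\dagger=g^{-1}$ for all $\theta$ if this holds
at $\theta=0$. In terms of the real fields, the map begins with
\begin{align}
\phi&=\phi_0-\frac\theta8\bigl(\pa_u\rho_0\,\pa_v\phi_0
+\pa_v\rho_0\,\pa_u\phi_0\bigr)+O(\theta^2),\nonumber\\
\rho&=\rho_0-\frac\theta8\bigl(\pa_u\rho_0\,\pa_v\rho_0
+\pa_u\phi_0\,\pa_v\phi_0+2m^2(1-\cos\phi_0)\bigr)+O(\theta^2).
\end{align}

A single kink with $\rho_0=0$ is a fixed point of the flow. Indeed,
$\ast$-products of functions of one linear coordinate are ordinary products, and
the kink obeys $\phi_u\phi_v=-2m^2(1-\cos\phi)$, which makes the right-hand side
of (\ref{mainflow}) vanish. By locality, each correction to a multi-kink solution
tends to zero as the kinks separate. The time delays are therefore the ordinary
ones at every order in $\theta$. The map also commutes with translations, so it
preserves the period of a breather, in agreement with \cite{FL}.

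We now show that the map makes sense without expanding in $\theta$. Put
$g_\pm=1+\psi_\pm$. The right-hand side of (\ref{mainflow}) starts at second
order in $\psi$. The flow can thus be solved as a series
$\psi=\psi_0+\sum_{n\ge2}\psi^{(n)}$, with $\psi^{(n)}$ of degree $n$ in
$\psi_0$. The momentum space kernel of $\psi^{(n)}$ is a finite sum of iterated
$\theta$-integrals of polynomials times Moyal phases. It is therefore an entire
function of $\theta$ and of the momenta. The derivation of (\ref{main}) applies
degree by degree, and at each degree it is exact in $\theta$.

To discuss convergence, consider functions whose Fourier transform is a measure
$\hat f$ with finite norm
\begin{equation}
\|f\|_r=\int e^{r(|k_u|+|k_v|)}\,d|\hat f|(k).
\end{equation}
We claim that for every real $\theta$ and $R>0$ there are $\epsilon,r_0>0$ such
that the series converges in $\|\cdot\|_{r_0}$ whenever
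$\|\psi_{0\pm}\|_R\le\epsilon$, and maps solutions to solutions.

Write $f\ll Y$ if the Taylor coefficients of $\|f\|_r$ at $r=0$ are bounded by
those of $Y(r)$. Moyal phases have modulus one, so $f\ll Y$ and $h\ll Z$ imply
$fh\ll YZ$. They also imply $f_u,f_v\ll\pa_rY$. By induction on $n$,
$\psi^{(n)}_\pm\ll\epsilon^nY_n(|\theta|,r)$, where
$Y=\sum_n\epsilon^nY_n(\vartheta,r)$ solves
\begin{equation}
4\,\pa_\vartheta Y=\frac{(\pa_rY)^2+4\alpha^2Y^2}{1-Y},\qquad
Y(0,r)=\frac{\epsilon R}{R-r}.
\end{equation}
By the Cauchy--Kovalevskaya theorem, $Y$ is analytic near
$\vartheta=r=\epsilon=0$. Moreover, $Y_n$ is a polynomial in $\vartheta$ of degree
at most $n-1$ with nonnegative coefficients. Increasing $\vartheta$ by any factor
is therefore compensated by decreasing $\epsilon$ by the same factor. This proves
convergence, uniformly between $0$ and $\theta$.

Suppose next that $E$ vanishes at some $\theta_1$ in this interval, and take
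$r'<r<r_0$. We iterate the integrated form of (\ref{Edot}) $n$ times, using
$\|f_v\|_{r-\sigma}\le\|f\|_r/\sigma$ with $\sigma=(r-r')/n$. For a constant $c$
uniform on the interval, this gives
\begin{equation}
\|E(\theta_2)\|_{r'}\le\frac1{n!}
\left(\frac{c\,n\,|\theta_2-\theta_1|}{r-r'}\right)^{\!n}\sup\|E\|_r .
\end{equation}
The bound tends to zero if $|\theta_2-\theta_1|<(r-r')/(ec)$. Finitely many such
steps lead from $0$ to $\theta$, which proves the claim. In particular, ordinary
breathers of small amplitude give exact NC solutions at finite $\theta$.

\section{Connection with the constrained system}

The equations (\ref{GP}) are those of (\ref{model}) with the extra condition
$g_+=g_-^{-1}$. We now show that this condition leaves no room for scattering.

The sum of the two equations gives, at first order in $\theta$, a constraint on
the leading term $f=\phi|_{\theta=0}$ of any solution. As found in \cite{GP},
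$f$ must obey
\begin{equation}
f_{uv}=-m^2\sin f,\qquad f_{uu}f_{vv}=f_{uv}^2 .
\end{equation}
Where $\sin f\neq0$ we can write $f_{uu}=\mu f_{uv}$ and $f_{vv}=f_{uv}/\mu$.
Put $D=\pa_u-\mu\pa_v$ and $w=Df$. Equality of the mixed third derivatives gives
\begin{equation}
\mu_v=w\cot f,\qquad \mu_u=\mu\,\mu_v .
\end{equation}
Then $Df_u=Df_v=D\mu=0$, and hence $Dw=0$. The first relation now implies
$D\mu_v=-w^2/\sin^2f$, while the $v$-derivative of the second implies
$D\mu_v=\mu_v^2$. Comparing the two, we find $w^2(1+\cos^2f)=0$. If $w$ were
nonzero on an open set, $f$ would be locally constant there, contradicting
$w=Df\ne0$. Thus $w=0$ and $\mu$ is locally constant.

We conclude that $f$, real or complex, is a travelling wave on each connected
component of the set $\sin f\ne0$. No multi-kink or breather solution extends to
a solution of (\ref{GP}) as a power series in $\theta$.

The amplitudes of \cite{GMPT} were computed for real $\phi$ from the action
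\begin{equation}
S^{(1)}_\theta[g]=W[g]+\int d^2x\,V,\qquad
V=\tfrac12\alpha^2\,(g^2+g^{-2}-2),
\label{single}
\end{equation}
with $\gamma=2\alpha^2$ in their notation. Its variation gives only the first
equation in (\ref{GP}), whereas the conserved currents are derived from both.
They therefore impose no condition on these amplitudes.

We can identify what (\ref{single}) describes. Let $g=e^\chi$ with
$\chi=i\phi/2$, and regard $V$ as a function of $\chi$. The $\ast$-powers of a
single field have no term linear in $\tau$. At $\tau=0$, equation (\ref{eta})
therefore reads $\dot\chi=\chi_u\chi_v+\eta$. Using (\ref{Wdot}) and integrating
by parts, we obtain
\begin{equation}
\dot S^{(1)}\big|_{\tau=0}
=\int d^2x\,\bigl[\eta\chi_{uv}+(\chi_u\chi_v+\eta)V'\bigr]
=\int d^2x\,\bigl[(\eta-V)\chi_{uv}+\eta V'\bigr].
\end{equation}
The choice $\eta=V$ removes all derivative interactions but leaves $\int VV'$.
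After this local redefinition the action is
\begin{equation}
S^{(1)}_\theta=\int d^2x\,\Bigl[\tfrac18\phi_u\phi_v-\alpha^2(1-\cos\phi)
+\tfrac12\theta\alpha^4\bigl(\sin\phi-\tfrac12\sin2\phi\bigr)\Bigr]+O(\theta^2),
\label{dsg}
\end{equation}
an ordinary double sine--Gordon model. For two fields $g_\pm=e^{\chi_\pm}$ the
same calculation leaves $V(\pa V/\pa\chi_++\pa V/\pa\chi_-)$. This vanishes in
(\ref{model}), where $V$ depends only on $\chi_+-\chi_-$. The second field is
thus what cancels the obstruction.

\section{Properties of the S-matrix}

Let $i\cA_n^\theta$ be the sum of the connected amputated tree graphs of
(\ref{model}), with incoming momenta $k_1,\dots,k_n$ and $n\ge3$. Some care is
needed on shell. Internal massless lines in two dimensions can be on shell for
generic external momenta, and field redefinitions can then change amplitudes
\cite{HLT}. We define the on-shell amplitude as the limit $\varepsilon\to0$ of
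its value at $k_i+\varepsilon q_i$, for generic $q_i$ with $\sum q_i=0$. We call
an on-shell configuration regular if no sum of between $2$ and $n-2$ of its
momenta lies on the massive shell.

We now show that at every regular configuration the limit exists, is independent
of the $q_i$, and for all $\theta$ equals
\begin{equation}
\cA^\theta_4(\phi\phi\phi\phi)=2\alpha^2,\qquad
\cA_n^\theta=0\quad\text{in all other cases.}
\label{amplitudes}
\end{equation}

Write $\Phi=(\phi,\rho)$. The generating functional of connected tree graphs is
the stationary value of $S_\theta[\Phi]+\int J\Phi$. By (\ref{main}) this is also
the stationary value of $S_0[\Phi_0]+\int JF_\theta[\Phi_0]$. The NC Green's
functions are therefore Green's functions of the composite fields
$F_\theta[\Phi_0]=\Phi_0+O(\Phi_0^2)$ in the ordinary theory. Let $\Delta$ denote
$k^2-m^2$ for a $\phi$ line and $k^2$ for a $\rho$ line. Amputating the external
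legs gives the off-shell identity
\begin{equation}
\cA_n^\theta=\cA_n^0+\sum_\Gamma
\frac{\prod_{i\in I(\Gamma)}\Delta_i}{\prod_{e}\Delta_e}\;P_\Gamma .
\label{offshell}
\end{equation}
The finite sum runs over trees $\Gamma$ in which a nonempty set $I(\Gamma)$ of
sources couples to nonlinear terms of $F_\theta$. The index $e$ labels internal
lines, each of which carries a sum of between $2$ and $n-2$ external momenta. The
product of vertices $P_\Gamma$ is an entire function.

At a regular configuration the massive propagators stay bounded as
$\varepsilon\to0$. A massless line with momentum $p+\varepsilon Q$ contributes
$O(1)$ if $p^2\ne0$, and $O(1/\varepsilon)$ if $p^2=0$ but $p\neq0$. To treat
$p=0$, note that the flow commutes with multiplication of both $g_\pm$ by the
same constant phase, that is, with shifts of $\rho$. The nonlinear kernels of
$F_\theta$ therefore vanish whenever the momentum of a $\rho_0$ leg vanishes. The
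two ends of the line supply a factor $O(\varepsilon^2)$, which compensates the
propagator. In every case a massless line costs at most $1/\varepsilon$.

Since $\rho_0$ is free in $S_0$, every internal massless line joins two of the
vertices in $I(\Gamma)$. A tree contains at most $|I(\Gamma)|-1$ such lines,
while the numerator in (\ref{offshell}) is $O(\varepsilon^{|I(\Gamma)|})$. Each
extra graph is thus $O(\varepsilon)$, and $\cA_n^\theta=\cA_n^0$ on shell. In the
ordinary theory $\rho$ decouples and the four-point amplitude is $2\alpha^2$. The
sine--Gordon tree amplitudes with more than four legs are known to vanish when no
internal line is on shell \cite{noprod}. This proves (\ref{amplitudes}).

The four-point value agrees with \cite{LMPPT}. It contains no Moyal phase, so the
advanced waves of \cite{SST} are absent. The configurations which are not regular
describe successive collisions and require the Feynman prescription. For these we
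rely on the usual equivalence theorem \cite{equiv}: each extra graph lacks the
pole of at least one external leg and drops out of the LSZ reduction.

The cosine is the only potential of its kind with these properties. Replace the
potential in (\ref{model}) by any power series $U(\phi)=-\alpha^2\phi^2+\cdots$
with $\theta$-independent coefficients, where $e^{i\phi}=g_-^{-1}g_+$. Let
$c\phi^n$ be the lowest term by which $U$ differs from $2\alpha^2(\cos\phi-1)$.
The amplitude with $n$ massive legs is then (\ref{amplitudes}) plus
\begin{equation}
c\sum_{\pi\in S_n}\exp\Bigl(-\frac{i\theta}2\sum_{j<l}
k_{\pi(j)}\wedge k_{\pi(l)}\Bigr),\qquad k\wedge k'=k_tk'_y-k_yk'_t ,
\end{equation}
with complex momenta if $n=3$. Such a sum is constant in $\theta$ only if all the
exponents vanish. Exchanging two neighboring nonparallel momenta changes the
exponent, so this does not happen. The tree amplitudes are therefore independent
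of $\theta$ if and only if $U$ is the cosine potential.

We turn to the single-field action (\ref{single}). By the argument leading to
(\ref{offshell}), its amplitudes can be computed to first order in $\theta$ from
(\ref{dsg}). The cubic, quartic and quintic vertices are
$\frac32\theta\alpha^4$, $\alpha^2$ and $-\frac{15}2\theta\alpha^4$, and an
internal line contributes $4/(m^2-k^2)$. The contact graph and the ten exchange
graphs give
\begin{equation}
\cA_5=\frac32\,\theta\alpha^4\left[\,\sum_{i<j}
\frac{m^2}{m^2-(k_i+k_j)^2}-5\right]+O(\theta^2).
\label{five}
\end{equation}
At the $2\to3$ threshold, $(k_i+k_j)^2/m^2$ equals $9$ for one pair, $4$ for three
pairs and $-1$ for six pairs. The sum is $15/8$, and
$\cA_5=-\frac{75}{16}\theta\alpha^4+O(\theta^2)$. This establishes analytically
the production found in \cite{GMPT}. It also shows that no local redefinition can
remove $\theta$ from that action.

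Finally, we comment on loops in the model (\ref{model}) expanded in $\theta$. The
identity (\ref{main}) remains true when the fields depend on further commuting
coordinates. One may thus continue the action to $d$ dimensions as
$S_0^{(d)}\circ F_\theta^{-1}$, where $S_0^{(d)}$ is the usual continuation of
(\ref{ordinary}) with its mass counterterm. This differs from $S_\theta$ only by
counterterms and by terms with derivatives along the extra dimensions. In
dimensional regularization a local change of variables has unit Jacobian and does
not alter the S-matrix \cite{dimreg}. In this particular scheme the $\phi$
particles scatter as in the quantum sine--Gordon model, at each order in $\theta$
and $\hbar$. The argument does not apply to loop integrals evaluated at finite
$\theta$.

\section{Conclusions}

We have constructed a change of variables which turns the NC sine--Gordon action
of \cite{LMPPT} into the ordinary action plus a free scalar. The same
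construction relates NC affine Toda actions to their ordinary counterparts. For
sine--Gordon it explains the cancellation of $\theta$ in the amplitudes computed
earlier and extends it to all multiplicities.

It also clarifies the puzzle raised in \cite{GMPT}. The system which has the
conserved currents admits only travelling waves at leading order. The action used
to compute its scattering describes a different theory, which at first order in
$\theta$ is a double sine--Gordon model.

Two questions remain. We have proved convergence at finite $\theta$ only for
small analytic fields, and it would be useful to know whether the flow exists for
multi-kink solutions beyond the $\theta$-expansion. We have also not computed the
Jacobian of $F_\theta$ at finite $\theta$, where the map is nonlocal. That
Jacobian is the natural place to look for the UV/IR mixing found in \cite{KL}.

\begin{thebibliography}{99}

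\bibitem{SST} N. Seiberg, L. Susskind and N. Toumbas, JHEP 0006 (2000) 044,
hep-th/0005015.

\bibitem{CM} I. Cabrera-Carnero and M. Moriconi, {\it Noncommutative integrable
field theories in 2d}, hep-th/0211193.

\bibitem{GP} M.T. Grisaru and S. Penati, Nucl. Phys. B655 (2003) 250,
hep-th/0112246. The constraint used in Section 4 is their eq.~(5.9).

\bibitem{GMPT} M.T. Grisaru, L. Mazzanti, S. Penati and L. Tamassia, JHEP 0404
(2004) 057, hep-th/0310214.

\bibitem{LMPPT} O. Lechtenfeld, L. Mazzanti, S. Penati, A.D. Popov and
L. Tamassia, Nucl. Phys. B705 (2005) 477, hep-th/0406065.

\bibitem{L1} O. Lechtenfeld, {\it Noncommutative sine-Gordon model},
hep-th/0409108.

\bibitem{L2} O. Lechtenfeld, {\it Noncommutative solitons}, hep-th/0605034.

\bibitem{KL} S. K\"urk\c{c}\"uo\u{g}lu and O. Lechtenfeld, JHEP 0709 (2007) 020,
arXiv:0708.1310.

\bibitem{FL} A. Fischer and O. Lechtenfeld, {\it The noncommutative sine-Gordon
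breather}, arXiv:0811.1048.

\bibitem{SW} N. Seiberg and E. Witten, JHEP 9909 (1999) 032, hep-th/9908142.

\bibitem{MS} E.F. Moreno and F.A. Schaposnik, {\it Wess-Zumino-Witten and fermion
models in noncommutative space}, hep-th/0008118, Section 7.

\bibitem{LP} J. Lopez-Sarrion and A.P. Polychronakos, {\it Noncommutative
Wess-Zumino-Witten actions and their Seiberg-Witten invariance},
arXiv:0712.0390.

\bibitem{DMH} A. Dimakis and F. M\"uller-Hoissen, hep-th/0007074;
hep-th/0007160; nlin/0408023.

\bibitem{CC} I. Cabrera-Carnero, {\it Abelian Toda field theories on the
noncommutative plane}, hep-th/0503147.

\bibitem{HLT} B. Hoare, N. Levine and A.A. Tseytlin, {\it On the massless
tree-level S-matrix in 2d sigma models}, arXiv:1812.02549.

\bibitem{noprod} I. Aref'eva and V. Korepin, Pisma Zh. Eksp. Teor. Fiz. 20 (1974)
680; B. Gabai, D. Maz\'a\v{c}, A. Shieber, P. Vieira and Y. Zhou, JHEP 1902
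(2019) 094, arXiv:1803.03578; P. Dorey and D. Polvara, JHEP 2202 (2022) 199,
arXiv:2111.02210.

\bibitem{equiv} S. Kamefuchi, L. O'Raifeartaigh and A. Salam, Nucl. Phys. 28
(1961) 529; S. Coleman, J. Wess and B. Zumino, Phys. Rev. 177 (1969) 2239.

\bibitem{dimreg} G. 't Hooft and M. Veltman, {\it Diagrammar}, CERN report 73-9
(1973); J.C. Criado and M. P\'erez-Victoria, JHEP 1903 (2019) 038,
arXiv:1811.09413.

\end{thebibliography}

\end{document}
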